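\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newenvironment{proclaim}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newenvironment{remk}[1]{\par\medskip\noindent{\bf #1.}\ }{\par\medskip}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fk}{\mathfrak k}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title[Infinite CMV matrices and dressing orbits]{Infinite CMV matrices and dressing orbits in the unitary group of a Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The finite CMV matrices are known to fill out a dressing orbit in $U(n)$. We treat one-sided and two-sided infinite CMV matrices with arbitrary Verblunsky coefficients. They form one orbit of the group of all lower triangular matrices, and we determine exactly how this orbit breaks up under bounded and Schatten class dressing transformations. In particular, the Szeg\H o class is a symplectic leaf. Along the way, we extend the $\theta$-factorization and its Poisson geometric meaning to every banded unitary matrix, to the leaf through every permutation matrix, and to every unitary operator on $\ell^2(\N)$.
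\end{abstract}

\maketitle

\section{Introduction}

The CMV matrices \cite{CMV} have become a basic tool in the theory of orthogonal polynomials on the unit circle \cite{S1,S2}. By the work of Nenciu \cite{N}, they are also the Lax operators of the defocusing Ablowitz--Ladik (AL) hierarchy. Their Poisson geometric meaning was found by Li \cite{L} and, independently, by Killip and Nenciu \cite{KN}. Li showed that the two factors in the $\theta$-factorization $g^eg^o$ of a finite CMV matrix sweep out dressing orbits in $U(n)$, and that multiplication is a Poisson isomorphism from the product of these orbits onto the set of CMV matrices. Killip and Nenciu showed that the CMV matrices of given determinant form a symplectic leaf carrying the AL bracket. Periodic Verblunsky coefficients were later treated by Li and Nenciu \cite{LN} by means of a loop group. All these orbits are finite dimensional, and those in $U(n)$ belong to the general description of the leaves of a compact Poisson Lie group \cite{So,LW,Lu}.

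The CMV matrices of spectral theory, however, are infinite and seldom periodic, and one would like to know the dressing orbits through them. A Poisson Lie structure on the unitary group of a Hilbert space was constructed by Tumpach and Goli\'nski \cite{TG}, after earlier work on the restricted Grassmannian and its Schubert cells \cite{T}. As far as we know, these orbits have not been determined.

In infinite dimensions there are several groups to dress with. Let $B$ be the group of all lower triangular matrices with positive diagonal. For $1\le p\le\infty$, let $B_p$ be the subgroup of those which, with their inverses, differ from $1$ by an operator of Schatten class $p$ (a bounded operator if $p=\infty$). The symplectic leaves are the orbits of $B_2$. Put $\rho_j=(1-|\alpha_j|^2)^{1/2}$ and $\zeta_j=\alpha_j/\rho_j$. Our main result, Theorem 5.1, says that the infinite CMV matrices form a single orbit of $B$, and that two of them lie on the same orbit of $B_p$ if and only if
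$$
\bigl(\zeta'_j-e^{\lambda_{j+1}-\lambda_j}\zeta_j\bigr)_j\in\ell^p\quad\text{for some real sequence }\lambda\in\ell^p. \eqno(1.1)
$$
Thus the orbits of $B_1$, $B_2$ and $B_\infty$ through the free CMV matrix are the Baxter class, the Szeg\H o class and the set $\sup|\alpha_j|<1$. Li's description of the orbit as a product of two orbits remains true for $B_p$ exactly when the $\rho_j$ do not become arbitrarily small on arbitrarily long intervals.

The method is not confined to CMV matrices. We prove that every banded unitary matrix, and every point of the $B_\infty$-orbit of an arbitrary permutation matrix $x$, has a $\theta$-factorization in which the symplectic form is the AL form (Theorem 3.3). A factorization with the same property exists for every unitary operator on $\ell^2(\N)$ (Theorem 3.4). The orbit of $B_p$ through $x$ is the set of $\ell^p$ coefficients if and only if $p=2$ or $x$ is banded (Theorem 4.2). Finally, the leaf through a banded matrix has a closed tangent space if and only if its coefficients stay away from the unit circle (Theorem 4.3).

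For finite matrices, Theorem 3.3 is due to Soibelman \cite{So} and Lu \cite{Lu}, and we use their device of moving a triangular matrix through a product of $2\times2$ blocks. Infinite products of such blocks appear for loop groups in \cite{PP}. Bruhat factorizations of infinite banded matrices are discussed in \cite{LS}, where it is noted that boundedness of the factors can fail. Our estimates rest on reading the coefficients as Schur parameters of a positive operator, in the spirit of \cite{C}.

\section{Dressing transformations}

Let $I$ be $\{0,\dots,n-1\}$, $\N=\{0,1,\dots\}$ or $\Z$. Let $H=\ell^2(I)$, with basis $e_j$, and let $K$ be its unitary group. We write $S_p$ for the Schatten class if $1\le p<\infty$, and $S_\infty$ for all bounded operators. Each diagonal of a matrix in $S_p$ belongs to $\ell^p$. As above, $B$ is the group of all lower triangular $I\times I$ matrices with positive diagonal, and
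$$B_p=\{b\in B\mid b-1\in S_p,\ b^{-1}-1\in S_p\}.$$

Let $V$ be the space of sequences whose support is bounded below, let $V_k$ consist of those supported in $[k,\infty)$, and put $H_k=H\cap V_k$. The matrices with only finitely many nonzero entries $a_{ik}$ in each corner $\{i\le i_0,\ k\ge k_0\}$ form an associative algebra $\mathcal A$, which contains $B$ and acts on $V$. Set
$$K_0=\{U\in K\mid U,U^*\in\mathcal A\}.$$
This group contains all banded unitary matrices. For $I=\N$ it consists of the unitary matrices with finitely supported rows and columns. If $b\in B$ and $U\in K_0$, then for each $k$ there are $l,m$ with
$$V_m\subset bUV_k\subset V_l. \eqno(2.1)$$
Moreover, a given $V_i$ contains $bUV_k$ for large $k$ and is contained in it for small $k$.

\begin{proclaim}{Lemma 2.1}
{\rm(a)} Every bounded invertible operator $g$ is uniquely a product $U'b'$ with $U'\in K$, $b'\in B_\infty$ {\rm(cf. \cite{DLT})}.

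{\rm(b)} If $b\in B$ and $U\in K_0$, then $g=bU$ is uniquely a product $U'b'$ with $U'\in K_0$, $b'\in B$.
\end{proclaim}

\begin{proof}
Put $F_k=gH_k$ in (a) and $F_k=H\cap gV_k$ in (b). These closed subspaces have zero intersection and dense union, and $F_{k+1}$ has codimension one in $F_k$. Let $U'e_k$ be a unit vector in $F_k\ominus F_{k+1}$. Then $U'$ is unitary. In (b), the inclusions above give $U'\in K_0$ and $U'V_k=gV_k$. Hence $U'^*g$ maps each $H_k$, respectively $V_k$, onto itself, and a choice of phases makes its diagonal positive. Uniqueness holds because an element of $B$ whose inverse in $B$ is its adjoint equals $1$.
\end{proof}

Writing $bU=(b\cdot U)\,b'$, we obtain the \emph{dressing actions} \cite{STS} of $B_\infty$ on $K$ and of $B$ on $K_0$. They agree where both are defined, and for finite $I$ their orbits are those of \cite{L}. By uniqueness,
$$b\cdot(U_1U_2)=(b\cdot U_1)(b'\cdot U_2),\quad\text{where } bU_1=(b\cdot U_1)b'. \eqno(2.2)$$
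A unitary matrix is called \emph{monomial} if it has one nonzero entry in each row and column.

\begin{proclaim}{Proposition 2.2}
Each $U\in K_0$ lies in $B\cdot x$ for a unique monomial $x\in K_0$. If $U$ is banded, so is $x$.
\end{proclaim}

\begin{proof}
Let $J_k=\{\min\operatorname{supp}v\mid 0\ne v\in UV_k\}$. By (2.1), $J_k$ has $\dim(UV_k/V_m)$ elements below $m$ when $m$ is large. So $J_k\setminus J_{k+1}$ is a single point $w(k)$. Since $\bigcup J_k=I$ and $\bigcap J_k=\emptyset$, the map $w$ is a permutation, and its matrix is in $K_0$ by (2.1).

Choose $v_k\in UV_k$ whose first nonzero entry is a $1$ in position $w(k)$. Then $v_k\notin UV_{k+1}$. If $b\in B$ is the matrix with $be_{w(k)}=v_k$, it follows that $U^*bw$ is lower triangular with nonzero diagonal. Thus $U=b\cdot x$, where $x$ is $w$ times a diagonal unitary matrix.

The sets $J_k$ are constant on $B$-orbits, so $w$ is unique. Comparing the $(w(k),k)$ entries in an identity $bx=\tilde xb'$ shows that the phases are unique too. If $U$ has bandwidth $D$, then $V_{k+D}\subset UV_k\subset V_{k-D}$, whence $|w(k)-k|\le D$.
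\end{proof}

We turn to the Poisson structure. We have $S_2=\fk\oplus\fb$, where $\fk$ consists of the skew-Hermitian operators and $\fb$ of the lower triangular ones with real diagonal. The projections $\Pi_\fk,\Pi_\fb$ are bounded, and both summands are isotropic for $(X,Y)=\im\tr XY$. By the inverse function theorem, $(\kappa,\xi)\mapsto e^\kappa e^\xi$ is a diffeomorphism from a neighborhood of $0$ in $\fk\times\fb$ onto a neighborhood of $1$ in $1+S_2$. Hence, for $\xi\in\fb$ and $U\in K$,
$$\xi\cdot U:=\frac d{dt}\Big|_{t=0}e^{t\xi}\cdot U=U\,\Pi_\fk(U^*\xi U).$$
These vectors form the tangent space $T_U\subset S_2$ of the \emph{leaf} $B_2\cdot U$. The symplectic form of the leaf, evaluated on $\xi\cdot U$ and $\eta\cdot U$, is
$$\pi_U(\xi,\eta)=\bigl(\Pi_\fk(U^*\xi U),\,U^*\eta U\bigr)=\bigl((\xi\cdot U)U^*,\eta\bigr). \eqno(2.3)$$
For finite $I$, $\pi$ is the Sklyanin tensor of \cite{L}, normalized as in \cite{LN}. In general it is, up to sign, the tensor of \cite{TG}, extended by continuity to Hilbert--Schmidt covectors.

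Put $\xi'=\Pi_\fb(U_1^*\xi U_1)$ and $\eta'=\Pi_\fb(U_1^*\eta U_1)$. Since $\fk$ is isotropic and invariant under unitary conjugation, (2.3) gives
$$\pi_{U_1U_2}(\xi,\eta)=\pi_{U_1}(\xi,\eta)+\pi_{U_2}(\xi',\eta'). \eqno(2.4)$$
Here $\xi'$ is the derivative at $t=0$ of the matrix $b'$ in (2.2) when $b=e^{t\xi}$. If $U_N\to U$ strongly in $K$, then $U_N^*\xi U_N\to U^*\xi U$ in $S_2$. So $\pi_U(\xi,\eta)$ is strongly continuous in $U$.

For $\alpha$ in the open unit disk $\D$, put $\rho=(1-|\alpha|^2)^{1/2}$, $\zeta=\alpha/\rho$ and
$$\theta=\begin{pmatrix}\bar\alpha&\rho\\ \rho&-\alpha\end{pmatrix}=\rho\begin{pmatrix}\bar\zeta&1\\1&-\zeta\end{pmatrix}.$$
We use $\alpha\in\D$ and $\zeta\in\C$ interchangeably. A \emph{layer} is a set $\Lambda$ of indices $j$ with $j,j+1\in I$, no two of them consecutive. For $\zeta\in\C^\Lambda$, let $\Theta_\Lambda(\zeta)$ be the block diagonal matrix with the block $\theta(\zeta_j)$ in positions $j,j+1$ for $j\in\Lambda$, and $1$ elsewhere on the diagonal. If $\delta_\xi$ denotes the derivative along $\xi\cdot U$, we write
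$$\omega_j(\xi,\eta)=\rho_j^2\,\im\bigl(\delta_\xi\zeta_j\,\overline{\delta_\eta\zeta_j}\bigr)=\rho_j^{-2}\,\im\bigl(\delta_\xi\alpha_j\,\overline{\delta_\eta\alpha_j}\bigr).$$
A sum of such terms is called an \emph{AL form}. It corresponds to the brackets $\{\alpha_j,\bar\alpha_k\}=2i\rho_j^2\delta_{jk}$, $\{\alpha_j,\alpha_k\}=0$.

\begin{proclaim}{Lemma 2.3}
Let $\Theta=\Theta_\Lambda(\zeta)$ and $b\in B$.

{\rm(a)} $b\,\Theta=\Theta_\Lambda(\zeta')\,b'$ with $b'\in B$, where for $j\in\Lambda$
$$\zeta_j'=\frac{b_{j+1,j+1}\,\zeta_j-b_{j+1,j}}{b_{jj}},\qquad b'_{jj}=\frac{\rho_j'}{\rho_j}\,b_{j+1,j+1},\qquad b'_{j+1,j+1}=\frac{\rho_j}{\rho_j'}\,b_{jj}. \eqno(2.5)$$
The other diagonal entries of $b'$ are those of $b$.

{\rm(b)} If $b\in B_p$, then $b'\in B_p$.

{\rm(c)} $\pi_\Theta=\sum_{j\in\Lambda}\omega_j$.
\end{proclaim}

\begin{proof}
(a) The matrix $\Theta_\Lambda(\zeta')^*b\Theta$ is block lower triangular. Let $T_j$ be the diagonal block of $b$ in positions $j,j+1$. The second column of $T_j\theta(\zeta_j)$ is $b_{jj}\rho_j/\rho_j'$ times that of $\theta(\zeta_j')$. So $\theta(\zeta_j')^*T_j\theta(\zeta_j)$ is lower triangular with the stated last entry. Its determinant is $\det T_j$, which gives the first entry.

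(b) The $T_j$ lie in a compact subset of $GL(2,\C)$, and $(\|T_j-1\|)\in\ell^p$. Now $\theta(\zeta_j)^*\theta(\zeta_j')$ is the unitary factor of $\theta(\zeta_j)^*T_j\theta(\zeta_j)$, and the unitary factor is a smooth function on $GL(2,\C)$. Hence $\Theta_\Lambda(\zeta')-\Theta\in S_p$, and $b'^{\pm1}-1\in S_p$.

(c) By (a),
$$\delta_\xi\zeta_j=(\xi_{j+1,j+1}-\xi_{jj})\zeta_j-\xi_{j+1,j}, \eqno(2.6)$$
and $(\xi\cdot\Theta)\Theta^*$ is block diagonal with blocks
$$\delta\theta\,\theta^*=\rho^2\begin{pmatrix}i\im(\zeta\overline{\delta\zeta})&\overline{\delta\zeta}\\-\delta\zeta&-i\im(\zeta\overline{\delta\zeta})\end{pmatrix},\qquad\delta=\delta_\xi. \eqno(2.7)$$
By (2.6) for $\eta$, the pairing of this block with $\eta$ is $\omega_j(\xi,\eta)$.
\end{proof}

\section{$\theta$-factorizations}

Let $x$ be monomial, and let $\sigma(q)$ be the column of the nonzero entry in row $q$. Put
$$\Inv(x)=\{(q,r)\mid q<r,\ \sigma(q)>\sigma(r)\},$$
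$$B^x=\{h\in B\mid h_{rq}=0\text{ for all }(q,r)\in\Inv(x)\}.$$
Thus $h\in B$ belongs to $B^x$ exactly when $x^{-1}hx\in B$.

\begin{remk}{Definition 3.1}
Given layers $\Lambda_1,\Lambda_2,\dots$, put
$$s_N=\Theta_{\Lambda_N}(0),\qquad y_N=s_1\cdots s_N,\qquad x_N=y_N^{-1}x,$$
with $y_0=1$. The layers form a \emph{sorting sequence} for $x$ if $(j,j+1)\in\Inv(x_{N-1})$ for all $j\in\Lambda_N$, and $\bigcup_N\Inv(y_N)=\Inv(x)$. The sequence is \emph{finite} if all but finitely many layers are empty.
\end{remk}

We regard $y_N$ also as a permutation of $I$, so that row $j$ of $x_N$ is row $y_N(j)$ of $x$. Each step interchanges adjacent rows which are in the wrong order, so no pair of rows is interchanged twice. Consequently $\Inv(y_N)$ increases with $N$. Each $\beta=(q,r)\in\Inv(x)$ is \emph{undone} at exactly one place $(N,j)$, meaning that $j\in\Lambda_N$, $q=y_{N-1}(j)$ and $r=y_{N-1}(j+1)$. Also, $B^x$ is the intersection of the decreasing sequence of groups $B^{y_N}=B\cap y_NBy_N^{-1}$.

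\begin{proclaim}{Lemma 3.2}
Every monomial $x$ has a sorting sequence. If $x$ is banded, it has a finite one.
\end{proclaim}

\begin{proof}
In general, sort larger and larger finite intervals of rows, one transposition at a time.

If $x$ has bandwidth $D$, let $\Lambda_N$ consist of all $j\equiv N-1\pmod 2$ with $(j,j+1)\in\Inv(x_{N-1})$. Fix $c$, and mark a row $0$ if its nonzero entry is in a column $\le c$, and $1$ otherwise. Initially there are at most $D^2$ pairs with a $1$ above a $0$, and this number never increases. If it is nonzero, some adjacent rows are marked $1,0$, and these two marks are interchanged within two steps. As $c$ is arbitrary, $x_{2D^2}$ has no inversions. (See \cite{P} for better bounds.)
\end{proof}

Fix a sorting sequence. For $b\in B$, put $b_0=b$ and use Lemma 2.3 to write $b_{N-1}s_N=\Theta_Nb_N$. Then
$$by_N=P_Nb_N,\qquad P_N=\Theta_1\cdots\Theta_N. \eqno(3.1)$$
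If $\beta$ is undone at $(N,j)$, the parameter of $\Theta_N$ at $j$ is
$$\zeta_\beta(b)=-(b_{N-1})_{j+1,j}\big/(b_{N-1})_{jj}. \eqno(3.2)$$
We call $\zeta(b)=(\zeta_\beta(b))_{\beta\in\Inv(x)}$ the \emph{coefficients} of $b$. By uniqueness, the coefficients of $gb$ are obtained by moving $g$ through $\Theta_1,\Theta_2,\dots$ according to (2.5).

\begin{proclaim}{Theorem 3.3}
Let $x$ be any monomial matrix, with any sorting sequence.

{\rm(a)} The map $\zeta:B\to\C^{\Inv(x)}$ is onto, and $\zeta(b)=\zeta(\tilde b)$ if and only if $b^{-1}\tilde b\in B^x$.

{\rm(b)} Suppose that $b\in B_\infty$ or $x\in K_0$, and let $U=b\cdot x$. Then $U$ and $\zeta(b)$ determine each other, and in the strong topology
$$U=\lim_{N\to\infty}\Theta_1\cdots\Theta_N\,x_N. \eqno(3.3)$$

{\rm(c)} For such $U$ we have $\pi_U=\sum_{\beta\in\Inv(x)}\omega_\beta$, summed layer by layer.
\end{proclaim}

In particular, by Proposition 2.2, every orbit of $B$ on $K_0$ is identified with some $\D^{\Inv(x)}$. For a banded unitary matrix, (3.3) can be taken to be a finite product.

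\begin{proof}
(a) By (3.1), $b$ and $\tilde b$ give the same $P_N$ if and only if $b^{-1}\tilde b\in B^{y_N}$. As these groups decrease, this holds if and only if their coefficients agree on the first $N$ layers. The second assertion follows.

For the first, suppose that $b$ has the prescribed coefficients on the first $N-1$ layers. Let $m$ be unipotent, with off-diagonal entries only at $(j+1,j)$, $j\in\Lambda_N$. Then $h_N=y_{N-1}my_{N-1}^{-1}$ is in $B^{y_{N-1}}$. Replacing $b$ by $bh_N$ keeps the first $N-1$ layers and replaces $b_{N-1}$ by $b_{N-1}m$. By (3.2), we can choose $m$ to give the $N$th layer any values.

Starting from $b=1$, we obtain $h_1,h_2,\dots$. The $(r,q)$ entry of a product in $B$ involves only entries with both indices in $[q,r]$, and each off-diagonal position is used by at most one $h_N$. So $h_1h_2\cdots$ converges entrywise in $B$. It has the prescribed coefficients, because $h_{N+1}h_{N+2}\cdots\in B^{y_N}$.

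(b) The stabilizer of $x$ consists of the elements of the acting group which lie in $B^x$. So the first claim follows from (a).

Let $x\in K_0$. Then each row belongs to finitely many inversions. Fix $k$. For large $N$, the row $i$ of $x_N$ whose nonzero entry is in column $k$ belongs to no inversion of $x_N$. Hence $x_NV_k=V_i$ and $x_NV_{k+1}=V_{i+1}$, so that $(b_N\cdot x_N)e_k=x_Ne_k$. Since $U=P_N(b_N\cdot x_N)$ by (2.2), we get $Ue_k=P_Nx_Ne_k$ for large $N$.

Now let $x$ be arbitrary and $b\in B_\infty$. Fix $q$. By (3.1), $P_Ny_N^{-1}e_q$ is the normalized component of $be_q$ orthogonal to $b\,\ell^2(R_N)$, where $R_N=\{r\mid y_N^{-1}(r)>y_N^{-1}(q)\}$. The vector $Ux^{-1}e_q$ is obtained in the same way from $R=\{r\mid\sigma(r)>\sigma(q)\}$. The coordinate projections $Q_N$ onto $\ell^2(R_N)$ converge strongly to the one onto $\ell^2(R)$. The orthogonal projection onto $b\,\ell^2(R_N)$ is
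$$bQ_N\,(Q_Nb^*bQ_N+1-Q_N)^{-1}Q_Nb^*.$$
The inverses here are uniformly bounded, so these projections converge strongly to the one onto $b\,\ell^2(R)$. Hence $P_Ny_N^{-1}\to Ux^{-1}$ strongly, which is (3.3).

(c) Put $\xi_N=\Pi_\fb(P_N^*\xi P_N)$, and define $\eta_N$ likewise. By (2.4) and Lemma 2.3(c),
$$\pi_{P_Nx_N}(\xi,\eta)=\sum_{\beta\in\Inv(y_N)}\omega_\beta(\xi,\eta)+\pi_{x_N}(\xi_N,\eta_N).$$
The left side tends to $\pi_U(\xi,\eta)$ by (3.3). Directly from (2.3),
$$\pi_{x_N}(\xi_N,\eta_N)=\sum_{(k,i)\in\Inv(x_N)}\im\bigl((\xi_N)_{ik}\overline{(\eta_N)_{ik}}\bigr).$$
Below the diagonal, $\xi_N$ agrees with $P_N^*(\xi+\xi^*)P_N$. So the entries of $\xi_N$ in this sum are the entries of $y_NP_N^*(\xi+\xi^*)P_Ny_N^{-1}$ at the positions $(r,q)$ with $(q,r)\in\Inv(x)\setminus\Inv(y_N)$. These operators converge in $S_2$, and the sets of positions decrease to the empty set. The same holds for $\eta$, so the sum tends to $0$.
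\end{proof}

Not every orbit of $B_\infty$ contains a monomial matrix. For $I=\N$, the remaining orbits can be reached with the factorization of unitary Hessenberg matrices (see \cite{S2}). Write $\theta_j=\Theta_{\{j\}}(\zeta_j)$ and $Z_m=\theta_m\cdots\theta_{k+1}\theta_k$, with $Z_{k-1}=1$. For $k\le\ell\le\infty$, a \emph{Hessenberg factor of type $(k,\ell)$} is
$$\Gamma=Z_{\ell-1}\tau\quad(\ell<\infty),\qquad\Gamma=\lim_{m\to\infty}Z_m\quad(\ell=\infty).$$
Here $\tau$ multiplies $e_k$ by a phase and fixes the other basis vectors. For $\ell=\infty$ we require $\prod_j\rho_j=0$. We have
$$Z_me_k=\sum_{j=k}^m\rho_k\cdots\rho_{j-1}\bar\alpha_j\,e_j+\rho_k\cdots\rho_m\,e_{m+1}. \eqno(3.4)$$
The same computation shows that every column of $Z_m$ converges if $\prod\rho_j=0$, while $Z_m^*e_i$ is independent of $m\ge i$. So the limit exists strongly and is unitary. By (3.4), each unit vector in $H_k$ equals $\Gamma e_k$ for exactly one such $\Gamma$, and $\ell$ is the supremum of its support.

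\begin{proclaim}{Theorem 3.4}
Every unitary operator $U$ on $\ell^2(\N)$ is uniquely a strong limit $\lim_k\Gamma_0\Gamma_1\cdots\Gamma_k$, where $\Gamma_k$ is a Hessenberg factor of some type $(k,\ell_k)$. The numbers $\ell_k$, and the phases of the factors with $\ell_k<\infty$, are constant on $B_\infty\cdot U$. If $\omega_{k,j}$ is formed from the $j$th parameter of $\Gamma_k$, then
$$\pi_U=\sum_{k\ge0}\ \sum_{k\le j<\ell_k}\omega_{k,j}.$$
\end{proclaim}

\begin{proof}
A factor of type $(k,\ell)$ fixes $e_0,\dots,e_{k-1}$. So there is exactly one way to choose $\Gamma_0,\Gamma_1,\dots$ such that each $\Gamma_k^*\cdots\Gamma_0^*U$ fixes $e_0,\dots,e_k$. This gives the factorization. The property of fixing $e_0,\dots,e_k$ is preserved by dressing. In view of (2.2), (2.4) and the strong continuity of $\pi$, it remains to show, for a single factor $\Gamma$, that dressing preserves its type and phase and that $\pi_\Gamma=\sum_j\omega_j$. For $\ell<\infty$ this follows from Lemma 2.3, since $b\cdot\tau=\tau$ and $\pi_\tau=0$.

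Let $\ell=\infty$ and $b\Gamma=\Gamma'h$, with $b,h\in B_\infty$ and $\Gamma'\in K$. Then $\Gamma'^*=h\cdot\Gamma^*$. Since $\theta(\zeta)^*=\theta(\bar\zeta)$, we can move $h$ through $\theta_k^*\theta_{k+1}^*\cdots$ and obtain new parameters with $h\cdot Z_m^*=Z_m'^*$. As $Z_m\Gamma^*$ fixes $e_0,\dots,e_m$, (2.2) gives $\Gamma'^*e_i=Z_m'^*e_i$ for $i\le m$. Because $\Gamma'$ is unitary, $Z_m'\to\Gamma'$ strongly, and then $\prod\rho_j'=0$ by (3.4). So $\Gamma'$ has type $(k,\infty)$.

Finally, (2.4) applied to $\Gamma\Gamma^*=1$ gives
$$\pi_\Gamma(\xi,\eta)=-\pi_{\Gamma^*}(\xi',\eta')=-\lim_m\pi_{Z_m^*}(\xi',\eta').$$
By (2.4) and Lemma 2.3(c), the last limit is the AL form in the variables $\bar\zeta_j$. This is $-\sum_j\omega_j(\xi,\eta)$.
\end{proof}

\section{Bounded and Schatten class dressing orbits}

We first show how to put a prescribed layer in front of given ones.

\begin{proclaim}{Lemma 4.1}
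Let $g\in B$ and $z\in\C^{\Lambda_1}$. Let $m$ be the unipotent matrix whose off-diagonal entries are
$$m_{j+1,j}=(\bar z_jg_{jj}+g_{j+1,j})/g_{j+1,j+1},\qquad j\in\Lambda_1.$$
Then
$$b=\Theta_{\Lambda_1}(z)\,g\,m^{-1}s_1 \eqno(4.1)$$
is in $B$. Its coefficients are $z$ on the first layer, followed by the coefficients of $g$ for $x_1$ and the sorting sequence $\Lambda_2,\Lambda_3,\dots$.
\end{proclaim}

\begin{proof}
The matrix $b$ is block lower triangular. Each $2\times2$ diagonal block has first row $(\rho_jg_{j+1,j+1},0)$ and positive determinant, so $b\in B$. Moreover $b_1=gm^{-1}$, and $m\in B^{x_1}$ because $(j,j+1)\notin\Inv(x_1)$ for $j\in\Lambda_1$. Now apply Theorem 3.3(a) to $x_1$.
\end{proof}

If $x$ is banded and the sorting sequence is finite, repeated use of (4.1), starting from $g=1$, gives a matrix $b(\zeta)\in B$ with any prescribed coefficients $\zeta$. By induction on the number of layers:
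\begin{itemize}
\item[(i)] $b(\zeta)$ and its inverse are banded, and the entries of $b(\zeta)$ are smooth in $\zeta$. Each coefficient affects only finitely many entries.
\item[(ii)] If $\zeta$ and $\zeta^0$ are bounded and $\zeta-\zeta^0\in\ell^p$, then $b(\zeta),b(\zeta^0)\in B_\infty$ and $b(\zeta)-b(\zeta^0)\in S_p$.
\end{itemize}

\begin{proclaim}{Theorem 4.2}
Let $x$ be monomial and $1\le p\le\infty$.

{\rm(a)} For every sorting sequence, $\zeta:B_2\to\ell^2(\Inv x)$ is a surjective real-analytic submersion. It identifies the leaf $B_2\cdot x$ with $\ell^2(\Inv x)$, equipped with the strongly nondegenerate form $\sum_\beta\omega_\beta$.

{\rm(b)} Let $x$ be banded, with a finite sorting sequence. If $U\in B\cdot x$ has bounded coefficients $\zeta^0$, then $B_p\cdot U$ consists of the points of $B\cdot x$ whose coefficients satisfy $\zeta-\zeta^0\in\ell^p$.

{\rm(c)} If $x$ is not banded and $p\ne2$, then $\zeta(B_p)\ne\ell^p(\Inv x)$ for every sorting sequence.
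\end{proclaim}

\begin{proof}
(a) Let $b\in B_\infty$ and $G=b^*b$. Let $\beta=(q,r)$ be undone at $(N,j)$, and put $R=y_{N-1}(\{i\in I\mid i>j+1\})$. Consider the $2\times2$ Schur complement
$$M=G_{\beta\beta}-G_{\beta R}\,G_{RR}^{-1}\,G_{R\beta},$$
indexed by $q,r$. By (3.1), $y_{N-1}^{-1}Gy_{N-1}=b_{N-1}^*b_{N-1}$. As $b_{N-1}H_{j+2}=H_{j+2}$, it follows that $M=T^*T$, where $T$ is the diagonal block of $b_{N-1}$ in positions $j,j+1$. So (3.2) becomes
$$\zeta_\beta=-M_{rq}/\sqrt{\det M}. \eqno(4.2)$$

This formula makes sense for every $G=1+E$ with $E\in S_2$ and $\re G\ge c>0$. Indeed, then $\|G_{RR}^{-1}\|\le c^{-1}$ and $\re M\ge c$, so that $\det M\notin(-\infty,0]$ and $|\det M|\ge c^2$. Put $\varepsilon_u=\max(\|Ee_u\|,\|E^*e_u\|)$. Since $R$ contains neither $q$ nor $r$,
$$|M_{rq}-E_{rq}|\le c^{-1}\varepsilon_q\varepsilon_r. \eqno(4.3)$$
As $\sum\varepsilon_u^2\le2\|E\|_2^2$, we get
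$$\|\zeta\|_{\ell^2}\le c^{-1}\|E\|_2+2c^{-2}\|E\|_2^2. \eqno(4.4)$$
A locally bounded map into $\ell^2$ with holomorphic components is holomorphic. Hence $G\mapsto\zeta$ is holomorphic, and $\zeta:B_2\to\ell^2$ is real-analytic.

The derivative of (4.2) at $G=1$ is $E\mapsto(-E_{rq})$. Regard $X\in\ell^2(\Inv x)$ as a matrix with entries at the positions $(r,q)$. Then $X\mapsto\zeta(1+X)$ has derivative $-1$ at $0$. By (4.4) and Cauchy's estimates, its second derivative is bounded by an absolute constant on a ball of absolute radius. So $\zeta$ has an analytic right inverse, with values in $B_2$, on a ball $\|\zeta\|_{\ell^2}<\varepsilon_0$. The radius $\varepsilon_0$ depends neither on $x$ nor on the sorting sequence.

Given $\zeta^0\in\ell^2$, choose $N$ so that the part of $\zeta^0$ outside $\Inv(y_N)$ has norm less than $\varepsilon_0$. Apply the right inverse for $x_N$ to this part, and then apply (4.1) $N$ times. Each application maps $\ell^2\times B_2$ analytically into $B_2$. We obtain an analytic right inverse of $\zeta$ near $\zeta^0$. Multiplying it on the right by an element of $B_2\cap B^x$, we can make it pass through any point of the fiber over $\zeta^0$. Thus $\zeta$ is a surjective submersion. The rest follows from Theorem 3.3 and the fact that $\inf\rho_\beta>0$ when $\zeta\in\ell^2$.

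(b) Move $g\in B_p$ through the layers of $U$. By Lemma 2.3(b) it stays in $B_p$, and since $\zeta^0$ is bounded, (2.5) changes each layer by an $\ell^p$ sequence. Conversely, if $\zeta-\zeta^0\in\ell^p$, then $b(\zeta)b(\zeta^0)^{-1}\in B_p$ by (ii). This element carries $U$ to the point with coefficients $\zeta$.

(c) Suppose that each row belongs to at most $D$ inversions. Then all $y_N$ have bandwidth at most $D$, and they converge entrywise to a banded permutation matrix $y$. Since $y^{-1}x$ has no inversions, it is a shift times a diagonal matrix, and $x$ is banded. So in our case the number of inversions per row is unbounded. Also, if one row belongs to infinitely many inversions, then all rows do, because its partners include a sequence with $r\to\pm\infty$ and $\sigma(r)\to\mp\infty$.

We can therefore choose pairwise disjoint \emph{stars} $\{q_n\}\cup A_n$, $n\ge1$, with $|A_n|$ finite and growing as fast as we like. Here the rows in $A_n$ all lie on the same side of $q_n$, and each forms an inversion with $q_n$.

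Let $p>2$. Take $\zeta$ constant on the inversions between $q_n$ and $A_n$, with $\ell^p$ norm at most $2^{-n}$ and $\ell^2$ norm at least $n$ there. Put $\zeta=0$ elsewhere. Then $\zeta\in\ell^p$. Suppose that $\zeta=\zeta(b)$ with $b\in B_\infty$. By (3.1), the diagonal entries of every $b_N$ lie between $\|b^{-1}\|^{-1}$ and $\|b\|$. By (2.5), the diagonal entry in position $y_N^{-1}(q_n)$ is multiplied by $\rho_\beta^{-1}$ when $\beta=(q_n,r)$ is undone, and by $\rho_\beta$ when $\beta=(r,q_n)$ is undone. It is eventually multiplied or divided by $\prod(1+|\zeta_\beta|^2)^{1/2}\ge n$, where the product runs over the $n$th star. This is impossible for large $n$.

Let $p<2$. Let $X$ have the entry $\gamma_n=2^{-n-4}|A_n|^{-1/2}$ at $(r,q)$ for each inversion $(q,r)$ between $q_n$ and $A_n$, and no other entries. It is an orthogonal sum of rank one operators of norms $2^{-n-4}$, and $X^2=0$. So $b=1+X\in B_1\subset B_p$ and $\frac12\le G\le2$. On these inversions $E_{rq}=\gamma_n$. Moreover $\varepsilon_u\le2\gamma_n$ for $u\in A_n$, and $\varepsilon_{q_n}\le\frac1{16}$. By (4.2) and (4.3), $|\zeta_\beta(b)|\ge\gamma_n/4$ on the $n$th star. Since $\sum|A_n|\gamma_n^p=\infty$ when $|A_n|$ grows fast enough, $\zeta(b)\notin\ell^p$.
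\end{proof}

\begin{proclaim}{Theorem 4.3}
Let $U$ be a banded unitary matrix, with coefficients $\zeta$ for a finite sorting sequence. The following are equivalent:

{\rm(a)} $\sup_\beta|\alpha_\beta|<1$, that is, $\zeta$ is bounded;

{\rm(b)} the orbit $B_\infty\cdot U$ contains a monomial matrix;

{\rm(c)} the tangent space $T_U$ of the leaf through $U$ is closed in $S_2$.
\end{proclaim}

\begin{proof}
Theorem 4.2(b), with $p=\infty$ and $\zeta^0=0$, shows that (a) implies (b).

Assume (b), so that $U=bxb'^{-1}$ with $b,b'\in B_\infty$. Then
$$U^*T_U=\fk\cap(\fb+U^*\fb U),\qquad\fb+U^*\fb U=b'(\fb+x^*\fb x)b'^{-1}.$$
The space $\fb+x^*\fb x$ consists of the Hilbert--Schmidt matrices with real diagonal which vanish at a fixed set of positions. It is closed, and (c) follows.

Assume (c). By (2.6), applied to $\xi_{N-1}=\Pi_\fb(P_{N-1}^*\xi P_{N-1})$, the functionals $\xi\mapsto\rho_\beta\,\delta_\xi\zeta_\beta$ on $\fb$ are uniformly bounded. They vanish when $\xi\cdot U=0$, since then $U^*\xi U\in\fb$ and $e^{t\xi}$ fixes $U$. By the open mapping theorem, there is a constant $C$ with
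$$\rho_\beta|\delta_\xi\zeta_\beta|\le C\|\xi\cdot U\|_2\qquad\text{for all }\xi,\beta. \eqno(4.5)$$
Fix $\beta$ with $\zeta_\beta\ne0$, and let $\zeta(t)$ be obtained from $\zeta$ by multiplying this one coefficient by $e^t$. By (i), $b(\zeta(t))b(\zeta)^{-1}$ differs from $1$ only in a fixed finite set of entries. Its derivative $\xi$ at $t=0$ is therefore in $\fb$. We have $\delta_\xi\zeta_\beta=\zeta_\beta$, and all other coefficients are stationary. By (3.3) and (2.7), $\|\xi\cdot U\|_2=\sqrt2\,\rho_\beta^2|\zeta_\beta|$. Now (4.5) gives $\rho_\beta\ge(\sqrt2\,C)^{-1}$, which proves (a).
\end{proof}

\section{Infinite CMV matrices and dressing orbits}

Let $I=\N$ or $\Z$. For $\alpha\in\D^I$, let $g^e(\alpha)$ and $g^o(\alpha)$ be the matrices $\Theta_\Lambda$ for the layers of all even and all odd indices. The CMV matrix with Verblunsky coefficients $\alpha$ is
$$g(\alpha)=g^e(\alpha)\,g^o(\alpha),$$
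and $x_f=g(0)$ is the free CMV matrix. We can now prove the result announced in the introduction.

\begin{proclaim}{Theorem 5.1}
Let $\alpha,\alpha'\in\D^I$ be arbitrary, and let $1\le p\le\infty$.

{\rm(a)} The set of all CMV matrices is the orbit $B\cdot x_f$. At each of its points, $\pi$ is the AL form $\sum_j\omega_j$ in the Verblunsky coefficients.

{\rm(b)} $g(\alpha')\in B_p\cdot g(\alpha)$ if and only if {\rm(1.1)} holds. In particular,
$$B_p\cdot x_f=\{g(\alpha)\mid\alpha\in\ell^p,\ \sup|\alpha_j|<1\}.$$

{\rm(c)} The identity
$$B_p\cdot g(\alpha)=\bigl(B_p\cdot g^e(\alpha)\bigr)\bigl(B_p\cdot g^o(\alpha)\bigr) \eqno(5.1)$$
holds if and only if there are $\varepsilon>0$ and $L$ such that any $L$ consecutive indices include one with $\rho_j\ge\varepsilon$.

{\rm(d)} The leaf through $g(\alpha)$ has a closed tangent space if and only if $\sup|\alpha_j|<1$.
\end{proclaim}

\begin{proof}
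(a), (d) The even indices, followed by the odd indices, form a sorting sequence for $x_f$ with $x_2=1$. Apply Theorems 3.3 and 4.3.

(b) Let $b\in B_p$ and $b\cdot g(\alpha)=g(\alpha')$. By (2.2) and Lemma 2.3, there is $h\in B_p$ with $b\,g^e(\alpha)=g^e(\alpha')h$ and $h\cdot g^o(\alpha)=g^o(\alpha')$. Since $g^e(\alpha)^*=g^e(\bar\alpha)$, the first equation says that $h\,g^e(\bar\alpha)=g^e(\bar\alpha')\,b$. By Lemma 2.3(b), every $h\in B_p$ arises in this way from some $b\in B_p$. So the orbit consists of the $g(\alpha')$ with
$$h\cdot g^e(\bar\alpha)=g^e(\bar\alpha'),\qquad h\cdot g^o(\alpha)=g^o(\alpha')$$
for some $h\in B_p$. Put $h_{jj}=e^{\lambda_j}$. Put $c_j=h_{j+1,j}$ for odd $j$ and $c_j=\overline{h_{j+1,j}}$ for even $j$. By (2.5), the two equations are equivalent to
$$\zeta_j'=e^{\lambda_{j+1}-\lambda_j}\zeta_j-e^{-\lambda_j}c_j\qquad(j\in I).$$
For $h\in B_p$, both $\lambda$ and $c$ are in $\ell^p$. Conversely, any real $\lambda\in\ell^p$ and any $c\in\ell^p$ are realized by
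$$h=\operatorname{diag}(e^{\lambda_j})(1+X^e)(1+X^o)\in B_p,$$
where $X^e$ and $X^o$ have suitable entries at $(j+1,j)$ for even and odd $j$ respectively. This proves (1.1). The last assertion is the case $\zeta=0$.

(c) By (2.5), the right side of (5.1) consists of the $g(\alpha')$ such that $(\zeta_j'-e^{\mu_j}\zeta_j)\in\ell^p$ for some real $\mu\in\ell^p$. Write $(\Delta\lambda)_j=\lambda_{j+1}-\lambda_j$. By (b), (5.1) holds if and only if for each real $\mu\in\ell^p$ there is a real $\lambda\in\ell^p$ with $(e^\mu-e^{\Delta\lambda})\zeta\in\ell^p$. As $\rho^{-2}=1+|\zeta|^2$, the last condition means that $(\mu-\Delta\lambda)/\rho\in\ell^p$. So (5.1) is equivalent to the surjectivity of the operator
$$\ell^p\oplus\ell^p\to\ell^p,\qquad(\lambda,u)\mapsto\Delta\lambda+\rho u, \eqno(5.2)$$
on real sequences.

Suppose that $\varepsilon$ and $L$ exist. Given $\mu$, put $\lambda_{j+1}=0$ if $\rho_j\ge\varepsilon$, and $\lambda_{j+1}=\lambda_j+\mu_j$ otherwise, with $\lambda_0=0$ if $I=\N$. Each $\lambda_j$ is a sum of at most $L$ of the immediately preceding terms of $\mu$, so $\lambda\in\ell^p$. The sequence $\mu-\Delta\lambda$ is supported where $\rho_j\ge\varepsilon$. Hence (5.2) is onto.

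If they do not exist, then for each $L$ there is an interval $J$ of $2L$ indices on which $\rho_j\le1/L$. Suppose that (5.2) is onto. By the open mapping theorem, the indicator function of $J$ equals $\Delta\lambda+\rho u$ with $\|\lambda\|_p+\|u\|_p\le CL^{1/p}$, where $C$ is independent of $L$. H\"older's inequality gives $\sum_J\rho_j|u_j|\le2C$. So $\lambda_{j+L}-\lambda_j\ge L-2C$ for the first $L$ indices $j$ of $J$. Then $2\|\lambda\|_p\ge(L-2C)L^{1/p}$, which is impossible for large $L$.
\end{proof}

\begin{proclaim}{Corollary 5.2}
Let $g=g(\alpha)$, let $f$ be a bounded Borel function on the unit circle, and write $e^{tf(g)}=k(t)b(t)^{-1}$ with $k(t)\in K$, $b(t)\in B_\infty$. Then $g(t)=k(t)^{-1}gk(t)$ is a CMV matrix. For each $t$, its coefficients are related to $\alpha$ by {\rm(1.1)} with $p=\infty$.
\end{proclaim}

\begin{proof}
Since $e^{tf(g)}$ commutes with $g$, we have $b(t)^{-1}g=g(t)b(t)^{-1}$. Thus $g(t)=b(t)^{-1}\cdot g$, and Theorem 5.1 applies.
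\end{proof}

\begin{remk}{Remark 5.3}
(a) For $f(z)=iz^k$, Corollary 5.2 concerns the factorization solutions of the AL hierarchy proposed for the infinite case in Remark 2.6 of \cite{L}.

(b) Condition (1.1) is not local. On $\N$, take $\zeta_j=2^j$ and $\zeta_j'=2^{j+1}$. The even factors of $g(\alpha)$ and $g(\alpha')$ lie on one orbit of $B_\infty$, and so do the odd factors. Moreover, $g(\alpha)-g(\alpha')$ is of trace class. Yet the two CMV matrices lie on different orbits of $B_\infty$, because (1.1) would force $\lambda_{j+1}-\lambda_j\to\log2$.

(c) We have not described every orbit of $B_p$ explicitly. For a banded matrix with unbounded coefficients which is not a CMV matrix, we have only the recursion (2.5) in place of (1.1). For a general unitary operator on $\ell^2(\N)$, Theorem 3.4 gives invariants, coordinates and the symplectic form of the leaf, but not the range of the coordinates.
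\end{remk}

\end{document}
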